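# Conditional Sampling Suffices for Efficient Relative Entropy Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relative entropy code lets a sender who knows a distribution $Q$ convey one exact sample of it to a receiver who knows only a distribution $P$. About $D(Q\|P)$ bits suffice, and Hill et al. [1] determined the best average length to within a constant. However, the general codes that come this close take time exponential in $D(Q\|P)$.

We construct the *draft-and-repair code*. For arbitrary $P$ and $Q$ on strings of length $n$, it conveys an exact sample in polynomial time using $D(Q\|P)+O(n^{3/4+\varepsilon})$ bits. It needs neither independence nor densities, only the ability to sample one coordinate given some of the others. Hence, in any family of distributions closed under conditioning, efficient relative entropy coding is possible exactly when efficient sampling is. The code extends to real vectors, including Gaussians with correlated coordinates.

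We also prove that a polynomial redundancy is unavoidable. An encoder that makes $T$ queries for exact marginal probabilities can be forced to spend $\Omega(n^{1/3}/\log(nT))$ bits beyond the mutual information.

**Index Terms:** Relative entropy coding, channel simulation, computational complexity, polar codes, query lower bounds.

## I. Introduction

A *stochastic code* for a pair $X,Y\sim P_{X,Y}$ consists of common randomness $Z$ independent of $X$, an encoder producing a prefix-free binary string, and a decoder, such that
$$\mathrm{dec}(\mathrm{enc}(x,Z),Z)\sim P_{Y\mid X=x}\quad\text{for every }x.$$
Its expected length is at least $I(X;Y)$, and $I(X;Y)+\log(I(X;Y)+1)+O(1)$ is achievable [2], [3]. The ring toss code of Hill, Alajaji, Linder and Flamich [1] comes within a constant of the optimum, which is governed by the functional information. See [4], [5] for later refinements.

These codes select a sample from a shared list, and doing so takes time exponential in the information conveyed [6]. Better complexity is raised as a goal in [1], and running time is a main obstacle to applications [7]. Some assumption is needed, because a fast code is also a fast sampler and sampling can be intractable [8]. This leaves a basic question: *once sampling is easy, is there any further computational obstacle to compressing the sample?*

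Two kinds of partial answer are known. One can cut the sample into pieces carrying about $b$ bits each and code them separately [9], [10]. Each piece takes time at least $2^b$ and adds overhead, so a relative overhead of $\eta$ takes time exponential in $1/\eta$. Alternatively, polar codes give fast simulators that approach the mutual information [11]–[13], but they rely on independent coordinates.

We answer the question for arbitrary distributions. The results are the following.

- Given conditional samplers for $P$ and $Q$ on $\Sigma^n$, the draft-and-repair code is exact, runs in polynomial time, and uses $D(Q\|P)+O(n^{3/4+\varepsilon})$ bits (Theorem 1). The guarantee is one-shot and holds for every $Q$. As far as we know, it is the first polynomial-time code with redundancy $n^{1-\Omega(1)}$ for general dependent coordinates.
- For families closed under conditioning, **a sample can be compressed efficiently if and only if it can be drawn efficiently** (Corollary 2).
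- The same redundancy is achievable for real vectors under a mild regularity condition. This covers Gaussian targets whose mean and covariance are known only to the sender (Corollary 3).
- With polynomially many queries, redundancy $\Omega(n^{1/3}/\log n)$ is necessary (Theorem 2). Matching the ring toss code requires $2^{\Omega(n^{1/3}/\log n)}$ queries.

Several ingredients are borrowed. Our subroutine for product targets adapts polar source coding and simulation [11], [14]–[16], and its analysis follows the large-kernel method of [17], [18]. That random conditioning weakens correlations is the pinning lemma [19], [20], which Anari, Gao and Rubinstein [21] applied to parallel sampling. Correcting a draft by maximal coupling is the idea behind speculative decoding [22]. Our lower bound builds on the random blocks and linear codes used in [21] to bound the number of rounds of a sampler.

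### A. Notation

Logarithms are binary, $D$ is the Kullback–Leibler divergence, and $\mathrm{TV}$ is total variation distance. We write $[n]=\{1,\dots,n\}$, and $y_A$ for the restriction of $y$ to $A\subseteq[n]$. The alphabet $\Sigma$ is finite with $|\Sigma|\ge2$, and its symbols are written with $\lambda=\lceil\log|\Sigma|\rceil$ bits. We assume $D(Q\|P)<\infty$ throughout. The private coins of either party can be regarded as part of $Z$.

## II. Preliminaries

**Definition 1 (Conditional sampler).** A conditional sampler for a distribution $Q$ on $\Sigma^n$ takes a set $A$, a value $y_A$ of positive probability, and an index $i\notin A$. It returns a fresh sample of $Y_i$ given $Y_A=y_A$ under $Q$.

Both parties run the sampler for $P$ on coins taken from $Z$, so they obtain the same answers. Only the encoder has the sampler for $Q$.

Our encoders emit a finite sequence of symbols. From $Z$ and the earlier symbols, the decoder can compute a coding distribution for the next symbol and can tell when the sequence ends. The *cost* of a symbol is minus the logarithm of its coding probability, so a verbatim bit costs 1. Arithmetic coding turns the whole sequence into a prefix-free string at most 2 bits longer than its total cost.

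To *repair* a sample $\tilde V\sim\tilde\mu$ to a distribution $\mu$, keep it with probability $\min\{1,\mu(\tilde V)/\tilde\mu(\tilde V)\}$. Otherwise redraw it from the distribution proportional to $(\mu-\tilde\mu)^+$. The result has distribution $\mu$. By Pinsker's inequality, a redraw has probability
$$\mathrm{TV}(\mu,\tilde\mu)\le\sqrt{D(\mu\|\tilde\mu)}.\tag{1}$$

### A. Product Targets

We need a code for independent coordinates that works for every target, with no stationarity and no advance design.

**Proposition 1.** *Fix $\varepsilon\in(0,1)$. Let $\mu_j\ll\nu_j$, $j\in[m]$, be distributions on $\Sigma$. An encoder who knows all of them can convey an exact sample of $\mu_1\times\dots\times\mu_m$ to a decoder who knows only the $\nu_j$, at expected cost at most*
$$\sum_jD(\mu_j\|\nu_j)+C_\varepsilon\lambda m^{1/2+\varepsilon}.$$
*Given the conditional law of each bit of a symbol given its earlier bits, this takes $O_\varepsilon(\lambda m\log(2m))$ arithmetic operations.*

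*Proof.* Convey the first bits of all the symbols, then the second bits, and so on. By the chain rule it suffices to treat $\Sigma=\{0,1\}$. Describe the two product distributions by their vectors of means $q,p\in[0,1]^m$. Pad with deterministic bits so that $m$ is a power of a constant $\ell$, chosen below.

The recursive procedure $\mathrm{Code}(q,p)$ produces $W\sim q$, using fresh randomness in every call. The encoder spends 2 bits to announce the first of the following modes that applies.

1. *Send*, if $\min\{q_j,1-q_j\}\le m^{-2}$ for all $j$. This always holds when $m=1$. The encoder draws $W$ and codes $W_j$ with $p_j$. The binary entropy of $q_j$ is at most $2\sqrt{q_j(1-q_j)}\le2/m$, so the expected cost is at most $D(q\|p)+2$.

2. *Freeze*, if $\sum_j|1-2q_j|\le1/m$. The encoder takes $m$ shared fair bits and repairs bit $j$ to mean $q_j$. One flag bit says whether anything changed, and if so $W$ follows verbatim. A change has probability at most $1/(2m)$, so the expected cost is at most 2.

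3. *Split*, otherwise. The parties share a uniformly random partition of $[m]$ into ordered groups of size $\ell$, and a uniformly random invertible matrix $G\in\mathbb F_2^{\ell\times\ell}$. Write $U^g=GW^g$ for the transform of group $g$. For $i=1,\dots,\ell$, let $q^{(i)}_g$ and $p^{(i)}_g$ be the probabilities, under $q$ and $p$, that $U_i^g=1$ given $U^g_1,\dots,U^g_{i-1}$. The parties call $\mathrm{Code}(q^{(i)},p^{(i)})$ to produce $(U_i^g)_g$. At the end they invert $G$.

The groups are independent, so induction shows that $W\sim q$. In a split, the chain rule gives $\sum_i\mathbb E\,D(q^{(i)}\|p^{(i)})=D(q\|p)$. The expected cost is therefore at most $D(q\|p)$ plus four times the expected number of calls.

To count the calls, define
$$z(q)=\frac1m\sum_j2\sqrt{q_j(1-q_j)},\qquad\beta(q)=\frac1m\sum_j|1-2q_j|,\qquad\psi=\min\{z,\beta\}.$$
The following lemma is proved in Appendix A.

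**Lemma 1.** *For each $\alpha\in(0,1)$ there is an $\ell\ge4$ such that every split satisfies*
$$\sum_{i=1}^\ell\mathbb E\,\psi(q^{(i)})^\alpha\le\ell^{1/2+2\alpha}\,\psi(q)^\alpha.$$

Since $\psi\le1$, the sum of $\psi^\alpha$ over the calls at depth $k$ has mean at most $\ell^{k(1/2+2\alpha)}$. A call of size $m'\le m$ splits only if the first two tests fail, and then $\psi\ge(m')^{-2}\ge m^{-2}$. So the expected number of splits is at most
$$m^{2\alpha}\sum_{k<\log_\ell m}\ell^{k(1/2+2\alpha)}\le m^{1/2+4\alpha}.$$
Each split makes $\ell$ calls, and taking $\alpha=\varepsilon/4$ gives the cost bound. Enumerating the $2^\ell$ values of each group takes $O_\ell(m)$ operations per level. ∎

## III. The Draft-and-Repair Code

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. There is a code with the following properties, for all $n$ and all distributions $P,Q$ on $\Sigma^n$. The decoder's output has distribution exactly $Q$, and*
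$$\mathbb E|\mathrm{enc}|\le D(Q\|P)+C'_\varepsilon\,\lambda^{3/2}\,n^{3/4+\varepsilon}.\tag{2}$$
*The code makes $O(|\Sigma|n^{3/2})$ calls to conditional samplers for $P$ and $Q$. Apart from these calls, it runs in expected time polynomial in $n$ and $|\Sigma|$.*

*If the conditional marginals can be evaluated instead, then $3n$ evaluations suffice. For fixed $\Sigma$, the remaining work is then $O_\varepsilon(n\log n)$ arithmetic operations plus time linear in the message length.*

*Proof.* Assume first that conditional marginals can be evaluated. Let $m=\lceil\sqrt n\rceil$. The parties share a uniformly random permutation $\Pi$ of $[n]$ and an independent uniform offset $J\in[m]$. They generate $V_t=Y_{\Pi(t)}$ in the order $t=1,\dots,n$.

For $t\le u$, let $\mu_{t,u}$ and $\nu_{t,u}$ be the laws of $V_u$ given $V_1,\dots,V_{t-1}$ under $Q$ and $P$, respectively. Both depend on $\Pi$.

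A *batch* is an interval $\{t,\dots,t+m-1\}\subseteq[n]$ with $t\equiv J\pmod m$. Fewer than $2m$ indices $u$ lie in no batch. For each of them the encoder draws $V_u\sim\mu_{u,u}$ and sends it verbatim. The batch starting at $t$ is handled in three steps.

1. *Draft.* Using Proposition 1 with the distributions $\nu_{t,u}$, convey independent samples $\tilde V_u\sim\mu_{t,u}$ for all $u$ in the batch.
2. *Repair.* In increasing order of $u$, the encoder obtains $V_u$ by repairing $\tilde V_u$ to $\mu_{u,u}$. The latter is computed from the values already repaired.
3. *Report.* The encoder lists the position and new value of each redrawn symbol. An entry costs $1+\lceil\log m\rceil+\lambda$ bits, and one more bit ends the list.

*Exactness.* Fix $\Pi$ and $J$. Condition on the earlier batches and on the drafted and repaired values preceding $u$. Then $\tilde V_u$ still has law $\mu_{t,u}$, so $V_u$ has law $\mu_{u,u}$. Hence $Y\sim Q$, and $Y$ is independent of $(\Pi,J)$.

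*Cost of the drafts.* Put $d_t=\mathbb E\,D(\mu_{t,t}\|\nu_{t,t})$. By the chain rule, $\sum_td_t=D(Q\|P)$. The coordinates not yet generated are in uniformly random order, so
$$\mathbb E\,D(\mu_{t,u}\|\nu_{t,u})=d_t\quad\text{for all }u\ge t.$$
A given $t$ starts a batch with probability at most $1/m$, independently of $(\Pi,Y)$. The expected cost of all the drafts is thus at most
$$\sum_t\frac1m\cdot m\,d_t+\frac nm\,C_\varepsilon\lambda m^{1/2+\varepsilon}\le D(Q\|P)+C_\varepsilon\lambda n^{3/4+\varepsilon}.\tag{3}$$

*Cost of the repairs.* Put $h_t=H(V_t\mid V_1,\dots,V_{t-1},\Pi)$. The same symmetry gives $H(V_u\mid V_1,\dots,V_{t-1},\Pi)=h_t$ for $u\ge t$. Therefore
$$\mathbb E\,D(\mu_{u,u}\|\mu_{t,u})=h_t-h_u.\tag{4}$$
In particular, $\lambda\ge h_1\ge\dots\ge h_n\ge0$.

Within a batch, (4) is at most $h_t-h_{t+m-1}$. Batches are disjoint, so the sum of (4) over all batched indices is at most $m\lambda$. By (1) and Cauchy–Schwarz, the expected number of redraws is at most $\sqrt{nm\lambda}$.

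The reports and verbatim symbols together cost at most
$$\sqrt{nm\lambda}\,(2+\log m+\lambda)+n/m+2m\lambda.$$
Adding (3) and the 2 bits of arithmetic coding gives (2). The operation count follows from Proposition 1.

*Using only samplers.* Let $M=|\Sigma|m$. Each time a distribution $\mu$ is needed for a draft, or as the target of a repair, replace it by the empirical distribution $\hat\mu$ of $M$ fresh samples. Replace each $\nu$ by
$$\hat\nu(a)=\frac{N_a+1}{M+|\Sigma|},$$
where $N_a$ counts the symbol $a$ among $M$ fresh shared samples. A draft is repaired from the empirical distribution that produced it.

Given the empirical distributions, $V_u$ now has law $\hat\mu_{u,u}$. The conditional mean of $\hat\mu_{u,u}$ given $V_1,\dots,V_{u-1}$ is $\mu_{u,u}$, so the code is still exact.

For the cost, we use the following standard bounds:
$$\mathbb E\,\chi^2(\hat\mu\|\mu)\le\frac{|\Sigma|}M,\qquad\mathbb E\,\mathrm{TV}(\hat\mu,\mu)\le\frac12\sqrt{\frac{|\Sigma|}M},\qquad\mathbb E\frac{\nu(a)}{N_a+1}\le\frac1{M+1}.$$
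Since $\hat\mu$ is unbiased and independent of $\hat\nu$, Jensen's inequality gives
$$\mathbb E\,D(\hat\mu\|\hat\nu)=D(\mu\|\nu)+\mathbb E\,D(\hat\mu\|\mu)+\sum_a\mu(a)\,\mathbb E\log\frac{\nu(a)}{\hat\nu(a)}\le D(\mu\|\nu)+\frac3m.$$
This adds at most $3\sqrt n$ to (3). By the triangle inequality, the expected number of redraws grows by at most $n/\sqrt m\le n^{3/4}$. So (2) still holds, with at most $3Mn$ sampler calls.

Finally, every probability in Proposition 1 is now a conditional probability under a product of $O(m)$ distributions with denominators at most $M+|\Sigma|$. It is therefore a rational number of polynomial bit length, and the whole code can be run exactly from fair coins in expected polynomial time. ∎

The two random choices have different roles. The random order lets the conditional marginals of $Q$ drift only slowly on average, so most drafts survive. The random offset handles $P$. The sequence $d_t$ may be erratic, and outdated marginals of $P$ may be poor predictors, but (3) charges each $d_t$ at most once on average.

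Taking $Q=P_{Y\mid X=x}$ and $P=P_Y$ gives the statement for channels.

**Corollary 1.** *Let $Y$ take values in $\Sigma^n$ for a fixed $\Sigma$. If $P_Y$ and $P_{Y\mid X=x}$ have conditional samplers running in expected polynomial time, then there is an exact stochastic code running in expected polynomial time with*
$$\mathbb E|\mathrm{enc}(X,Z)|\le I(X;Y)+O_\varepsilon(n^{3/4+\varepsilon}).$$

Now consider a family $\{Q_a\}$ of distributions on strings over a fixed alphabet, where the string length $n$ is at most polynomial in the length of the description $a$. Call the family *closed under conditioning* if, from $a$ and any $y_A$ of positive probability, one can compute in polynomial time a description of $Q_a(\cdot\mid y_A)$ within the family.

**Corollary 2 (Compression is equivalent to sampling).** *For such a family and any $\varepsilon\in(0,1/4)$, the following are equivalent.*

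1. *$Q_a$ can be sampled exactly in expected polynomial time.*
2. *There is an exact code running in expected polynomial time in which the encoder knows $(a,b)$, the decoder knows $b$, the output has law $Q_a$, and the expected length is at most $D(Q_a\|Q_b)+O(n^{3/4+\varepsilon})$.*

*Proof.* Under statement 1, closure provides conditional samplers, and Theorem 1 applies. Under statement 2, running both parties with $b=a$ produces a sample. ∎

This parallels the equivalence of sampling and counting for self-reducible problems [23], and it extends the lossless compression of self-reducible sources [24] to channel simulation. Examples include weighted spanning trees, determinantal point processes and hidden Markov posteriors.

Approximate samplers, such as rapidly mixing Markov chains, can also be used. Suppose each call is within $\delta$ of its target in total variation, and let the encoder send $Y$ verbatim, after a flag bit, whenever that is shorter. Coupling with the ideal run shows that the output is within $O(|\Sigma|n^{3/2}\delta)$ of $Q$. The expected length grows by at most $1+O(\lambda|\Sigma|n^{5/2}\delta)$.

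## IV. Real-Valued Targets

For continuous distributions a repaired value cannot be sent verbatim, so we send it by rejection sampling. In this section we count operations on real numbers. We assume that each conditional marginal of $P$ and $Q$ has a density that can be evaluated and integrated over intervals at unit cost.

For a density $f$ on $\mathbb R$, let $\|f\|$ be the sum of $\sup_y(1+y^2)f(y)$ and the total variation of the function $f$.

**Corollary 3.** *Let $P,Q$ be distributions on $\mathbb R^n$ and let $M\ge2$. Suppose that, for each conditional marginal density $f$ of $Q$, the encoder can compute an upper bound $M_f\ge\|f\|$. Suppose also that $\mathbb E_QM_f\le M$ for each fixed coordinate and conditioning set. Then there is an exact code with*
$$\mathbb E|\mathrm{enc}|\le D(Q\|P)+O_\varepsilon\big(n^{3/4+\varepsilon}\log^{3/2}(nM)\big).$$
*Its expected number of operations is polynomial in $n$, $M$ and the expected message length.*

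*Proof.* Let $a=\lceil nM\rceil$. Divide $[-a,a)$ into cells of width $1/a$, and let the rest of the line be one more cell. The cells form an alphabet with $\lambda=O(\log(nM))$.

Let $\bar f$ be the density with the same cell probabilities as $f$ that is uniform on each bounded cell and proportional to the Cauchy density on the unbounded one. Comparing the two densities cell by cell gives $\mathrm{TV}(f,\bar f)\le2\|f\|/a$.

Run the code of Theorem 1, always conditioning on the true real values. Draft only the cells, and take the positions inside them from $Z$. The draft $\tilde V_u$ then has density $\bar\mu_{t,u}$, and we repair it to $\mu_{u,u}$. Exactness is unchanged, and (3) still holds by data processing.

Let $h_t$ now be the conditional entropy of the cell containing $V_t$. Then (4) holds for the distributions of the cells. Hence the expected number of redraws is at most $\sqrt{nm\lambda}+2nM/a\le\sqrt{nm\lambda}+2$.

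It remains to convey the redraws. Write $f=\mu_{u,u}$ and $\tau=\mathrm{TV}(f,\bar\mu_{t,u})$. The encoder examines fresh shared standard Cauchy samples $y$, accepting each with probability
$$(1+y^2)\,(f-\bar\mu_{t,u})^+(y)/M_f.$$
The accepted sample has the required law, and its index $K$ has mean $\pi M_f/\tau$. A redraw occurs with probability $\tau$, so the expected number of trials per coordinate is at most $\pi M$.

Send $K$ with the Elias gamma code, which takes at most
$$1+2\log K\le1+2\log(nM)+3K/(nM)$$
bits. The last term contributes $O(1)$ in total, so each redraw costs $O(\lambda)$ as before. Unbatched coordinates are sent in the same way, with $0$ in place of $\bar\mu_{t,u}$. ∎

For example, let $P$ and $Q$ be nondegenerate Gaussians. Suppose that the mean of $Q$ has polynomially bounded entries, and that the eigenvalues of its covariance lie in $[n^{-c},n^c]$. Then $M=n^{O(1)}$, and conditional marginals are computed by linear algebra. We obtain an exact polynomial-time code with redundancy $O(n^{3/4+\varepsilon})$. If $P$ and $Q$ are both products, a single batch suffices and the redundancy is $O(n^{1/2+\varepsilon})$.

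## V. Polynomial Redundancy Is Necessary

We now give the encoder a stronger tool than a conditional sampler.

**Definition 2 (Subcube query).** A subcube query $(A,y_A)$ to a distribution $Q$ on $\{0,1\}^n$ returns the exact real number $Q(Y_A=y_A)$. It is a *prefix query* if $A=[j]$ for some $j$.

Two subcube queries determine a conditional marginal, so Theorem 1 applies in this model.

**Theorem 2.** *There is a constant $c>0$ such that, for all integers $n\ge2$ and $T\ge1$, some pair $X,Y$ with $Y\in\{0,1\}^n$ has the following property. Suppose the encoder of a stochastic code learns about $X$ only through subcube queries to $P_{Y\mid X}$, and makes at most $T$ of them on average. Then*
$$\mathbb E|\mathrm{enc}|\ge I(X;Y)+\frac{c\,n^{1/3}}{\log(nT)}-2.\tag{5}$$
*If only prefix queries are allowed, then (5) holds for some pair with $n$ in place of $n^{1/3}$.*

The code may be tailored to $P_{X,Y}$, and its running time is unrestricted. By contrast, the ring toss code has redundancy $O(\log n)$ for every such pair [1]. The last statement shows that left-to-right conditioning alone would not suffice for Theorem 1.

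The proof has two parts. The first hides a string of length about $n^{1/3}$ in $n$ bits, in such a way that subcube queries are no more useful than prefix queries. A *cylinder* in $\{0,1\}^L$ is the set of strings with a given prefix.

**Lemma 2 (Embedding).** *If $n\ge2000L^3$, there is a channel $K$ from $\{0,1\}^L$ to $\{0,1\}^n$ with two properties.*

1. *The output distributions $K(\cdot\mid s)$ have disjoint supports.*
2. *For every $(A,y_A)$, there is a partition of $\{0,1\}^L$ into at most $n^2$ cylinders such that $s\mapsto K(Y_A=y_A\mid s)$ is constant on each.*

The proof is in Appendix B.

The second part is a bound on searching a random tree, in the spirit of [25]. Given an integer $B\ge2$, set
$$r=\lceil31\log B\rceil,\qquad\theta=1-\frac1{10\log B}.$$
Consider the tree of depth $k$ in which the children of each vertex are indexed by $\{0,1\}^r$. Every internal vertex receives an independent label. With probability $1/2$ it is *free*, and otherwise it is *forced* to a uniformly random child. Let $X$ be the collection of labels.

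A vertex $v$ is *valid* if its path from the root obeys every forced label on the way. Let $F(v)$ be the number of its strict ancestors that are forced.

A *search* reads labels one at a time, reading a vertex only after its parent. It either aborts or names a valid leaf $S$ whose ancestors it has read. The vertices read and the leaf named are *visited*.

**Lemma 3.** *Let $\omega$ be a fixed measure on the leaves with total mass at most 1. If a deterministic search visits at most $B$ children of each vertex, then*
$$\mathbb E\Big[\big(\omega(S)\,2^{rF(S)}\big)^\theta\,\mathbf 1[\text{no abort}]\Big]\le2^{-k/2}.$$

*Proof.* Let $\omega(v)$ be the mass below $v$. Put $\Phi(v)=\omega(v)2^{rF(v)}$ if $v$ is valid, and $\Phi(v)=0$ otherwise. Let $\Psi_j$ be the sum of $\Phi(v)^\theta$ over the visited vertices at depth $j$. Since $\Psi_0\le1$, it suffices to show that $\mathbb E\Psi_{j+1}\le2^{-1/2}\,\mathbb E\Psi_j$.

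Fix an internal vertex $v$ with $\omega(v)>0$. Let $w_c=\omega(vc)/\omega(v)$, and let $a$ be the sum of the $B$ largest $w_c$. The visited children of $v$ contribute at most $\gamma_v\Phi(v)^\theta$ to $\Psi_{j+1}$, where:

- if $v$ is free, $\gamma_v=B^{1-\theta}a^\theta$, by Hölder's inequality;
- if $v$ is forced to $c$, $\gamma_v=(2^rw_c)^\theta$.

The factor $\gamma_v$ depends only on the label of $v$. That label is independent of $\Phi(v)$ and of the decision to read $v$.

Apply Hölder's inequality separately to the $B$ largest weights and to the rest. This gives
$$\mathbb E[\gamma_v\mid v\text{ forced}]=2^{-r(1-\theta)}\sum_cw_c^\theta\le2^{-r(1-\theta)}B^{1-\theta}+(1-a)^\theta\le\tfrac18+(1-a)^\theta.$$
Now $B^{1-\theta}=2^{0.1}$ and $a^\theta+(1-a)^\theta\le2^{1-\theta}\le2^{0.1}$. Hence $\mathbb E\gamma_v\le\frac12(2^{0.2}+\frac18)<2^{-1/2}$. ∎

*Proof of Theorem 2.* Take
$$B=n^3T+1,\qquad k=\big\lfloor(n/2000)^{1/3}/r\big\rfloor,\qquad L=kr.$$
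If $k<2$, then for small enough $c$, (5) follows from $\mathbb E|\mathrm{enc}|\ge I(X;Y)$ for any pair. So assume $k\ge2$.

Given the labels $X$, generate a leaf $S\in\{0,1\}^L$ by walking down from the root. The walk obeys the forced vertices and chooses a uniform child at the free ones. Then draw $Y\sim K(\cdot\mid S)$.

The marginal of $S$ is uniform, and $\Pr(S=s\mid X)=2^{rF(s)-L}$ for valid $s$. Since $Y$ determines $S$,
$$I(X;Y)=I(X;S)=r\,\mathbb EF(S)=L/2.\tag{6}$$

Take any exact code and fix $Z$, including all private coins. Let $\omega(s)$ be the sum of $2^{-|b|}$ over the messages $b$ that decode to a string in the support of $K(\cdot\mid s)$. By Kraft's inequality, $\omega$ has mass at most 1. It does not depend on $X$. Moreover, the leaf $S$ determined by the output satisfies $\omega(S)\ge2^{-|\mathrm{enc}|}$.

By Lemma 2, the answer to a subcube query is determined by the conditional probabilities, given $X$, of at most $n^2$ cylinders. Each of these probabilities is determined by the labels on one path from the root.

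We can therefore simulate the encoder by a search. The search aborts if the encoder asks more than $nT$ queries. Otherwise it runs the decoder and reads the path to $S$, which is valid by exactness. It visits at most $n^2\cdot nT+1=B$ children of any vertex.

Let $\mathcal E$ be the event of no abort, and put $\Delta=rF(S)-|\mathrm{enc}|$. Lemma 3, averaged over $Z$, gives $\mathbb E[2^{\theta\Delta}\mathbf 1_{\mathcal E}]\le2^{-k/2}$. Markov's inequality gives $\Pr(\mathcal E^c)\le1/n$, and $\Delta\le n$ always. By Jensen's inequality,
$$\mathbb E\Delta\le1+\frac{\Pr(\mathcal E)}\theta\log\frac{2^{-k/2}}{\Pr(\mathcal E)}\le1+\frac12\Big(1-\frac k2\Big).$$
Together with (6), this yields $\mathbb E|\mathrm{enc}|\ge I(X;Y)+k/4-3/2$. Since $r=O(\log(nT))$, (5) follows.

For prefix queries, take $k=\lfloor n/r\rfloor$ and let $Y$ be $S$ padded with fair bits. Each query then involves a single cylinder, and the same argument applies. ∎

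## VI. Discussion

Given conditional sampling, the worst-case redundancy of polynomial-time relative entropy coding on $n$ bits is a fractional power of $n$. For any distributions, the overhead per coordinate can be brought below $\eta$ in polynomial time once $n$ exceeds a polynomial in $1/\eta$. The logarithmic redundancy of [1]–[3], however, cannot be attained in polynomial time in this generality.

The additive term in (2) depends on $n$ rather than on $D(Q\|P)$ alone, and some such dependence is necessary. In the example behind (5), the redundancy is $\Omega(I(X;Y)/\log(nT))$. So no polynomial-query code can guarantee $D+O(D^{1-\delta}+\operatorname{polylog}n)$ bits for all pairs, where $D=D(Q\|P)$ and $\delta>0$ is fixed.

Three limitations remain. First, we do not determine the exponent, which lies between $1/3$ and $3/4$. Second, Theorem 2 is a query lower bound for a specially built channel, and it says nothing about explicit channels such as the Gaussian one. Third, the group size $\ell$ in Lemma 1 is a very large constant, so a practical version would need small kernels and a separate analysis.

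## Appendix A: Proof of Lemma 1

Let $z_i=\mathbb E\,z(q^{(i)})$ and $\beta_i=\mathbb E\,\beta(q^{(i)})$. By Jensen's inequality, it suffices to bound $\sum_i\min\{z_i,\beta_i\}^\alpha$.

By symmetry, we can compute $z_i$ and $\beta_i$ from one group. Its members $j_1,\dots,j_\ell$ are sampled without replacement, so Maclaurin's inequality gives
$$\mathbb E\prod_ka_{j_k}\le\Big(\frac1m\sum_ja_j\Big)^\ell\quad\text{whenever all }a_j\ge0.\tag{7}$$

Let $\mu$ be the product law of the group's bits $W$, and let $U=GW$. For any $c\ne0$, both $Gc$ and $G^{\mathsf T}c$ are uniform on the nonzero vectors. Given the group and $G$, the two quantities to be averaged are
$$\sum_{u\in\mathbb F_2^{i-1}}2\sqrt{P(u0)P(u1)}\qquad\text{and}\qquad\sum_{u\in\mathbb F_2^{i-1}}|f(u)|,\tag{8}$$
where $P$ is the law of $(U_1,\dots,U_i)$ and $f(u)=P(u0)-P(u1)$.

Write $\hat\mu(c)=\sum_w\mu(w)(-1)^{c\cdot w}$. For $a\in\mathbb F_2^{i-1}$, put $c(a)=G^{\mathsf T}(a,1,0,\dots,0)$. Fourier inversion gives
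$$f(u)=2^{1-i}\sum_a(-1)^{a\cdot u}\hat\mu(c(a)).\tag{9}$$

*Case $\psi(q)\le1/\ell$.* The first sum in (8) is at most the sum of $\sqrt{\mu(w)\mu(w+c)}$ over all $w$ and all $c$ for which the first nonzero entry of $Gc$ is entry $i$. For each $c\ne0$, this event has probability at most $2^{1-i}$. Also,
$$\sum_w\sqrt{\mu(w)\mu(w+c)}=\prod_{k:c_k=1}2\sqrt{q_{j_k}(1-q_{j_k})}.$$
By (9), the second sum in (8) is at most $\sum_a|\hat\mu(c(a))|$, and $|\hat\mu(c)|=\prod_{k:c_k=1}|1-2q_{j_k}|$.

Summing over $c\ne0$ and using (7), we obtain
$$z_i\le2^{1-i}\big((1+z(q))^\ell-1\big),\qquad\beta_i\le2^{i-\ell}\big((1+\beta(q))^\ell-1\big).$$
Since $(1+\psi)^\ell-1\le2\ell\psi$ in this case,
$$\sum_i\min\{z_i,\beta_i\}^\alpha\le\frac{(2\ell\psi(q))^\alpha}{1-2^{-\alpha}}.$$
This is small enough when $\ell$ is large.

*Case $\psi(q)>1/\ell$.* It suffices to bound the sum by $\ell^{1/2+\alpha}$. Let $h$ be the average binary entropy of the $q_j$, and let $\Lambda=-\log\mu(W)$.

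Uniformly for $x\in[0,1]$ and $|\theta|\le1/2$, we have $x^{1-\theta}=x+\theta x\ln(1/x)+O(\theta^2)$. Hence (7) gives $\mathbb E\,2^{\theta\Lambda}\le2^{\theta\ell h+C\theta^2\ell}$ for an absolute constant $C$. Taking $\theta=\pm\ell^{-1/2}$ and $b=\ell^{(1+\alpha)/2}$ yields
$$\Pr(|\Lambda-\ell h|>b)\le\eta:=2^{1+C-\ell^{\alpha/2}}.$$

Suppose $i>\ell h+2b$. At most $2^{\ell h+b}$ words have probability at least $2^{-\ell h-b}$. Each such word $w\ne W$ has $Gw$ agreeing with $U$ in the first $i-1$ entries with probability at most $2^{1-i}$. So $U_i$ can be guessed from $U_1,\dots,U_{i-1}$ with error probability at most $\eta+2^{1-b}$. It follows that $z_i\le2\sqrt{\eta+2^{1-b}}$.

Suppose $i<\ell h-2b$. Let $\mu'$ be the restriction of $\mu$ to the words of probability at most $2^{-\ell h+b}$. The remaining words contribute at most $\eta$ to $\beta_i$. By (9), Cauchy–Schwarz and Parseval's identity, the contribution of $\mu'$ is at most
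$$\Big(\mathbb E\sum_a\widehat{\mu'}(c(a))^2\Big)^{1/2}\le\Big(2^i\,\mathbb E\sum_w\mu'(w)^2\Big)^{1/2}\le2^{-b/2}.$$

At most $4b+1$ indices remain, and each contributes at most 1. The total is $4b+1+o(1)$ as $\ell\to\infty$, uniformly in $q$ and $m$. This is at most $\ell^{1/2+\alpha}$ for large $\ell$. ∎

## Appendix B: Proof of Lemma 2

*Construction.* Set $g=200L$ and $N=(L+1)g$, so that $n\ge5LN$. A *node at level $j\in[L]$* is a binary string $v$ of length $j-1$. The root has the available set $R_v=[n]$. At a node $v$ of level $j$, choose independently and uniformly:

- a block $B_v\subseteq R_v$ of size $N$;
- a binary matrix $G_v$ with rows indexed by $B_v$ and with $jg$ columns;
- two vectors $c_{v,0},c_{v,1}\in\mathbb F_2^{B_v}$.

Both children of $v$ have the available set $R_v\setminus B_v$. On input $s$, the channel treats each prefix $v=s_1\cdots s_{j-1}$ by filling $B_v$ with $G_v\rho+c_{v,s_j}$, for a fresh uniform vector $\rho$. It fills the unused coordinates with fair bits.

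The vector $c_{v,0}+c_{v,1}$ lies in the image of $G_v$ with probability at most $2^{jg-N}\le2^{-g}$. With probability greater than $1/2$, this happens at no node. Two inputs that first differ at $v$ then place disjoint cosets on $B_v$, which gives property 1.

*Blind and dead nodes.* Fix $(A,y_A)$ and put $t_v=|A\cap B_v|$. Let $\Lambda_v(b)$ be $2^{t_v}$ times the probability that $G_v\rho+c_{v,b}$ agrees with $y_A$ on $A\cap B_v$. Then
$$K(Y_A=y_A\mid s)=2^{-|A|}\prod_{j=1}^L\Lambda_{s_1\cdots s_{j-1}}(s_j).\tag{10}$$
Call $v$ *blind* if the rows of $G_v$ indexed by $A\cap B_v$ are linearly independent. In that case $\Lambda_v\equiv1$. Call $v$ *dead* if $\Lambda_v\equiv0$.

For $v$ at level $j$, define
$$\sigma_v=\frac{|A\cap R_v|}{|R_v|},\qquad\delta_v=j-(L+1)\sigma_v.$$
These are determined by the choices made at the strict ancestors of $v$. From a node to its child, $\sigma$ changes by at most $N/(n-LN)\le1/(2(L+1))$. So, whatever choices are made,
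$$\delta_{vb}\ge\delta_v+\tfrac12.\tag{11}$$

Given the ancestors' choices, $t_v$ is hypergeometric with mean $(j-\delta_v)g$. By Hoeffding's inequality [26], it deviates from its mean by $x$ or more in a given direction with probability at most $e^{-2x^2/N}$. Put $p=2^{-62}$.

- If $\delta_v\ge1$, then $t_v\le jg-\delta_vg/2$ except with probability $e^{-50\delta_v^2}$. In that case the relevant rows are dependent with probability at most $2^{-\delta_vg/2}$. So $v$ fails to be blind with probability at most $p^{\delta_v}$.
- If $\delta_v\le-1$, then $t_v\ge jg+g/2$ except with probability $e^{-50}$. In that case each of the two cosets is consistent with $y_A$ with probability at most $2^{-g/2}$. So $v$ fails to be dead with probability at most $p$.

*Few nodes matter.* Let $W_v$ count the nodes in the subtree of $v$ that are not blind and have no dead strict ancestor within that subtree. Set $W=0$ below level $L$. Then
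$$W_v\le\mathbf 1[v\text{ not blind}]+\mathbf 1[v\text{ not dead}]\,(W_{v0}+W_{v1}).$$
The two subtrees are independent given the choices at $v$ and above. We bound $\mathbb E\,2^{W_v}$, conditionally on the ancestors' choices, by induction from the bottom.

1. If $\delta_v\ge1$, then $\mathbb E\,2^{W_v}\le1+4p^{\delta_v}\le2$. Indeed, (11) and the induction hypothesis give the bound $(1+p^{\delta_v})(1+4p^{\delta_v+1/2})^2\le1+4p^{\delta_v}$.
2. If $-1<\delta_v<1$, then by (11) case 1 applies four levels lower. The top four levels contain at most 15 nodes and have at most 16 subtrees below them. Hence $\mathbb E\,2^{W_v}\le2^{31}$.
3. If $\delta_v\le-1$, then $\mathbb E\,2^{W_v}\le2(1+p\cdot2^{62})=4$.

Thus $\Pr(W_{\mathrm{root}}>2n)\le2^{31}4^{-n}$. There are $3^n$ pairs $(A,y_A)$, and $n\ge2000$. So with probability greater than $1/2$, we have $W_{\mathrm{root}}\le2n$ for all of them. Fix choices for which this holds together with property 1.

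*The partition.* Given $(A,y_A)$, let $\mathcal T$ consist of the nodes counted by $W_{\mathrm{root}}$ and their ancestors, so that $|\mathcal T|\le2nL$. The minimal strings outside $\mathcal T$ define a partition of $\{0,1\}^L$ into at most $2nL+1\le n^2$ cylinders.

Consider one of these strings, $u$. If $u$ has a dead strict ancestor, then (10) vanishes on its cylinder. Otherwise every node in the subtree of $u$ is blind, because a highest non-blind node would have been counted. Then (10) is again constant on the cylinder. This gives property 2. ∎

## References

[1] S. Hill, F. Alajaji, T. Linder, and G. Flamich, "Rejection sampling is optimal for relative entropy coding," arXiv:2604.23076, 2026.

[2] P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, 2010.

[3] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, 2018.

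[4] G. Flamich, S. Hill, F. Alajaji, and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279, 2026.

[5] C. T. Li, "The optimal constant for one-shot channel simulation and strong functional representation lemma," arXiv:2611.13397, 2026.

[6] D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," *ISIT*, 2024.

[7] G. Flamich and D. Gündüz, "Data compression with stochastic codes," arXiv:2602.07635, 2026.

[8] E. Agustsson and L. Theis, "Universally quantized neural compression," *NeurIPS*, 2020.

[9] M. Havasi, R. Peharz, and J. M. Hernández-Lobato, "Minimal random code learning: Getting bits back from compressed model parameters," *ICLR*, 2019.

[10] L. Theis, T. Salimans, M. D. Hoffman, and F. Mentzer, "Lossy compression with Gaussian diffusion," arXiv:2206.08889, 2022.

[11] S. M. Sriramu, R. Barz, E. Polito, and A. B. Wagner, "Fast channel simulation via error-correcting codes," *NeurIPS*, 2024.

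[12] E. Ozyilkan, S. M. Sriramu, E. Erkip, A. B. Wagner, and J. Ballé, "SoftBinary coding: A new information-theoretic neural compression paradigm," arXiv:2606.29578, 2026.

[13] J. Rowan, B. Phan, and A. J. Khisti, "Scalable discrete-to-continuous channel simulation for compression and privacy," arXiv:2609.12067, 2026.

[14] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, 2009.

[15] S. B. Korada and R. Urbanke, "Polar codes are optimal for lossy source coding," *IEEE Trans. Inf. Theory*, 2010.

[16] J. Honda and H. Yamamoto, "Polar coding without alphabet extension for asymmetric models," *IEEE Trans. Inf. Theory*, 2013.

[17] V. Guruswami, A. Riazanov, and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," *STOC*, 2020.

[18] H.-P. Wang and I. Duursma, "Polar codes' simplicity, random codes' durability," *IEEE Trans. Inf. Theory*, 2021.

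[19] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, 2008.

[20] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," *SODA*, 2012.

[21] N. Anari, R. Gao, and A. Rubinstein, "Parallel sampling via counting," *STOC*, 2024.

[22] Y. Leviathan, M. Kalman, and Y. Matias, "Fast inference from transformers via speculative decoding," *ICML*, 2023.

[23] M. Jerrum, L. Valiant, and V. Vazirani, "Random generation of combinatorial structures from a uniform distribution," *Theoret. Comput. Sci.*, 1986.

[24] L. Trevisan, S. Vadhan, and D. Zuckerman, "Compression of samplable sources," *Comput. Complexity*, 2005.

[25] R. Pemantle, "Search cost for a nearly optimal path in a binary tree," *Ann. Appl. Probab.*, 2009.

[26] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, 1963.
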